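\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{palatino,fullpage,amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{proofclaim}{\noindent\emph{Proof.}}{\hfill$\Diamond$\vspace{1em}}
\newcommand{\inn}{_{\mathrm{in}}}
\newcommand{\out}{_{\mathrm{out}}}
\newcommand{\hf}{\tfrac12}
\newcommand{\qt}{\tfrac14}
\newcommand{\src}{_{\mathrm s}}
\newcommand{\tgt}{_{\mathrm t}}

\title{Reconfiguration of Dominating Sets in graphs of treewidth two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dominating set reconfiguration problem asks whether one dominating set of a graph can be turned into another by moving one token at a time, with the graph dominated throughout. It is polynomial on trees and PSPACE-complete on graphs of large enough constant treewidth. The smallest published constant is $12$ under token sliding, and finding any explicit constant under token jumping was left open.

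We determine the exact threshold. Under token sliding, token jumping and token addition-removal, the problem is PSPACE-complete on graphs of treewidth two. This holds even for minimum dominating sets of $2$-outerplanar graphs of maximum degree three and pathwidth at most nine.

\medskip
\noindent\textbf{Keywords:} reconfiguration, dominating sets, token sliding, token jumping, treewidth, series-parallel graphs.
\end{abstract}

\section{Introduction}

In a reconfiguration problem we are given two solutions of the same instance, and we ask whether they are joined by a \emph{reconfiguration sequence}, that is, a list of solutions in which each arises from the previous one by a small prescribed change. Such questions have been studied for satisfiability, colorings, independent sets and many other problems; see the surveys~\cite{BMNS,Heuvel,Nishimura}. This paper is about dominating sets. All graphs are finite and simple.

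A set $D$ of vertices \emph{dominates} a graph $G$ if every vertex outside $D$ has a neighbor in $D$. We think of $D$ as a placement of tokens. Three rules for changing it are standard.
\begin{itemize}
\item Under \emph{token sliding} (TS), one token moves along an edge.
\item Under \emph{token jumping} (TJ), one token moves to an arbitrary vertex.
\item Under \emph{token addition-removal} (TAR), one token is added or removed, and the number of tokens may not exceed a given threshold.
\end{itemize}
Each rule gives a version of the following problem.

\smallskip
\noindent\textsc{Dominating Set Reconfiguration} (DSR)\\
\textbf{Input:} A graph $G$ and dominating sets $D\src$ and $D\tgt$ of $G$.\\
\textbf{Output:} Can $D\src$ be changed into $D\tgt$ by moves that keep $G$ dominated?

\paragraph{Dominating Set Reconfiguration and treewidth.}
On trees, DSR is polynomial under all three rules~\cite{BDO,Haddadan}. A minimum dominating set can be computed in linear time on every class of bounded treewidth, but Wrochna~\cite{Wrochna} showed that reconfiguration problems can be PSPACE-complete on such classes. His result was transferred to DSR by Haddadan et al.~\cite{Haddadan} and by Bonamy, Dorbec and Ouvrard~\cite{BDO}. These proofs give no explicit bound on the width. Bousquet and Joffard~\cite{BJ}, who settled the sliding version on circle and circular-arc graphs, asked about outerplanar graphs, which have treewidth at most two.

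The first explicit bound is due to Bousquet, Deschamps, Mary, Mouawad and Pierron~\cite{Tape}. They proved that DSR under TS is PSPACE-complete for treewidth $12$ and pathwidth $18$. They asked for an explicit bound under TJ, and explained why their method is unlikely to give one. For independent sets, Abbas, Hamieh, Mouawad and Slim~\cite{AHMS} recently proved NP-hardness at treewidth four. List coloring reconfiguration is PSPACE-complete at pathwidth two~\cite{HIZ}, but there a single vertex can take unboundedly many colors. For domination, a vertex of a separator has only three relevant states: it is occupied, or it is dominated from one side, or from the other.

\paragraph{Our contribution.}
We show that separators of two vertices are nevertheless enough.

\begin{theorem}\label{thm:main}
Under each of TS, TJ and TAR, DSR is PSPACE-complete on graphs of treewidth two. This remains true when $G$ is $2$-outerplanar, has maximum degree three and pathwidth at most nine, and $D\src,D\tgt$ are minimum dominating sets.
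\end{theorem}

The bound on the treewidth is optimal, since the problem is polynomial on trees. The theorem also answers the question of~\cite{Tape} on token jumping, for both treewidth and pathwidth.

Here is the idea of the proof. The graph is a long cycle with pairwise non-crossing rungs. Tokens travel around the cycle in waves, and the net number of waves serves as a clock. The three states of a vertex let three kinds of waves share the cycle. Two of them drive the clock. The third can advance only if some gadget allows it, which lets us test one clause at each time. Memory is provided by ladders that behave like stacks. One family of stacks fills up as the clock advances, and another as it goes back. Each family stores a truth assignment, which can be rewritten only near one end of the time interval. Crossing the interval certifies that both assignments satisfy a given formula and differ in at most one variable.

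Counting the net number of moves with a height function goes back at least to work on $3$-colorings~\cite{CHJ}. Gadgets synchronized by a common counter appear in~\cite{Tape}, and Abbas et al.~\cite{AHMS} give each test its own time on a shared counter. We reduce from the same problem as~\cite{BJ}.

We do not settle the outerplanar case, which remains open. Our graphs become outerplanar when every rung is replaced by an edge, but the proof needs rungs that act in one direction only, whereas an edge acts in both. We also do not know the least pathwidth for which DSR is hard.

\section{Preliminaries}

As in~\cite{BDO,BJ}, several tokens may share a vertex, and $D(v)$ is the number of tokens on $v$. This never happens in a minimum dominating set, so the convention does not affect Theorem~\ref{thm:main}. A plane graph is \emph{$2$-outerplanar} if, once the vertices of its outer face are deleted, all remaining vertices lie on the outer face.

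The next lemma lets us work with slides only. The equivalence of TJ and TAR is known~\cite{BDO}.

\begin{lemma}\label{lem:rules}
Let $G$ have girth at least five, and let $D\src,D\tgt$ be minimum dominating sets, of size $k$. Then TS, TJ, and TAR with threshold $k+1$ give the same answer.
\end{lemma}
\begin{proof}
The sizes in a TAR sequence alternate between $k$ and $k+1$, so it amounts to a sequence of jumps, and conversely. Every slide is a jump. Consider a jump from $u$ to a non-adjacent vertex $v$. Some vertex $w$ is dominated only by the token on $u$, since the set is minimum. Every such $w$ is a common neighbor of $u$ and $v$, so $w$ is unique. Hence the token can slide to $w$ and then to $v$.
\end{proof}

\paragraph{Readings.}
A \emph{track} is an oriented cycle of $G$ whose vertices have weights $\omega(v)\ge0$. Given a placement $D$, we assign to the edges of the track numbers called \emph{readings}. We use the same letter for an edge and for its reading. The first reading is arbitrary, and if $e$ enters $v$ and $e'$ leaves $v$, then
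\[ e'=e+\omega(v)-D(v). \]
This is consistent around the cycle when the number of tokens on the track equals its total weight. The readings determine the tokens on the track. We use three immediate facts.
\begin{itemize}
\item We have $e'\le e+\omega(v)$. Moreover $e'\le e+\omega(v)-1$ if and only if $v$ is occupied.
\item Sliding a token forward along $e$ adds $1$ to $e$ and changes no other reading. We call this \emph{raising} $e$, and the reverse slide \emph{lowering} $e$.
\item Suppose that $v$ and its two neighbors on the track have total weight $1$. Let $e$ be the edge entering these three vertices and $f$ the edge leaving them. Then $v$ is dominated by a token of the track if and only if $f\le e$. We call this inequality the \emph{window} of $v$.
\end{itemize}

\section{PSPACE-hardness for Graphs of Treewidth Two}

We reduce from the following problem, which is PSPACE-complete~\cite{GKMP}.

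\smallskip
\noindent\textsc{Satisfiability Reconfiguration} (SATR)\\
\textbf{Input:} A CNF formula $F$ on $n$ variables and satisfying assignments $\nu\src,\nu\tgt$.\\
\textbf{Output:} Can $\nu\src$ be changed into $\nu\tgt$ by flipping one variable at a time, with $F$ satisfied throughout?
\smallskip

Take two copies $x_1,\dots,x_n$ and $y_1,\dots,y_n$ of the variables. Let $\Psi(x,y)$ be the CNF formula consisting of $F(x)$, $F(y)$, the clauses $x_i\vee\overline{x_i}$ and $y_i\vee\overline{y_i}$ for all $i$, and, for all $i<j$, four clauses that forbid $x_i\ne y_i$ and $x_j\neq y_j$ from holding together. So $\Psi(\mu,\nu)$ holds exactly when $\mu$ and $\nu$ satisfy $F$ and differ in at most one variable. Let $m$ be the number of clauses of $\Psi$. Number them $C_{n+2},\dots,C_{n+m+1}$, and put $T=2n+m+2$.

\subsection{The reduction}

The graph $G_F$ consists of a track and of small gadgets attached to it.

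\paragraph{Shields, relays and latches.}
To \emph{shield} a vertex $v$, we attach to it a pendant path $vv'v''$. A token on $v'$ will always dominate $v$.

A \emph{relay} from $u$ to $v$ is a path $u\,r_1r_2r_3r_4\,v$ in which $r_2$ and $r_4$ are shielded. It is \emph{idle} when its token is on $r_2$, and \emph{active} when its token is on $r_4$.

A \emph{latch} from $u$ to $v$ consists of a relay from $u$ to a new vertex $z$, a cycle $s_1s_2\cdots s_{10}$ in which $s_1,s_3,s_5$ are shielded, and the edges $zs_8$ and $s_{10}v$. It is \emph{idle} when its tokens are on $r_2,s_1,s_5,s_8$, and \emph{active} when they are on $r_4,s_3,s_7,s_{10}$. It is \emph{on} whenever $s_9$ or $s_{10}$ is occupied.

A \emph{rung} is a latch or a relay between two vertices of the track. We call $u$ its \emph{tail} and $v$ its \emph{head}.

\paragraph{Units and blocks.}
Most of the track consists of vertices of three types $a,b,c$, of weights $\hf,\qt,\qt$. They come in \emph{units} $abc$. An edge entering a vertex of type $a$, $b$ or $c$ is an $\alpha$-, $\beta$- or $\gamma$-edge respectively. Their readings lie in $\mathbb Z+\hf$, $\mathbb Z$ and $\mathbb Z+\qt$. For a unit $U$, we write $\alpha(U),\beta(U),\gamma(U)$ for the edges entering its vertices, and $\alpha^+(U)$ for the edge leaving it. Along consecutive units, the windows of the vertices of types $b$, $c$ and $a$ say respectively that the $\alpha$-, $\beta$- and $\gamma$-readings do not increase.

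A \emph{block} is a subpath of the track that begins and ends with $bc$, together with its gadgets. Both ends of each of its rungs lie in it. Its \emph{input} consists of the edges $\beta\inn,\gamma\inn,\alpha\inn$ incident with its first two vertices. Its \emph{output} $\beta\out,\gamma\out,\alpha\out$ is defined likewise with its last two vertices.

The \emph{mirror with horizon $H$} of a block is the same block traversed backwards, with every reading $e$ replaced by $H+\hf-e$. This respects the rule defining the readings. It exchanges input with output, type $b$ with type $c$, and $\alpha$ with $\beta$. Whenever we look inside a mirrored block, we use its original orientation and readings.

\paragraph{Gates.}
A \emph{gate} has a top part and a bottom part (Figure~\ref{fig:level}). The top part consists of two consecutive units, first the \emph{outer} one and then the \emph{inner} one. The bottom part is a path $g_0g_1g_2g_3g_4$ with weights $\hf,0,\hf,\hf,0$, in which $g_0$ is shielded. It will always be followed by a vertex of weight $\hf$. Starting with the edge entering $g_0$, we name seven consecutive edges $Y,X,X',Y',S,X'',Y''$. They satisfy
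\begin{equation}\label{eq:order}
X\le Y+\hf,\quad X'\le X,\quad Y'\le X'+\hf,\quad S\le Y'+\hf,\quad X''\le S,\quad Y''\le X''+\hf,
\end{equation}
and the windows of $g_1,g_2,g_3,g_4$ are respectively
\begin{equation}\label{eq:win}
Y'\le Y,\qquad S\le X,\qquad X''\le X',\qquad Y''\le Y'.
\end{equation}
There is a relay from a vertex of the inner unit to $g_2$, and a latch from a vertex of the outer unit to $g_3$. The two tails have the same type: $a$ in an \emph{$A$-gate}, $b$ in a \emph{marked $B$-gate}, and $c$ in an \emph{ordinary $B$-gate}.

In an $A$-gate, $X,X',S,X''$ are called \emph{$A$-edges} and $Y,Y',Y''$ are called \emph{$B$-edges}. In a $B$-gate it is the other way round. Readings of $A$-edges lie in $\mathbb Z+\hf$, and those of $B$-edges lie in $\mathbb Z$. A gate is \emph{on} if its latch is on. The \emph{date} of a $B$-gate that is on is the integer part of the reading of the edge entering the tail of its latch.

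\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.05,v/.style={circle,draw,fill=white,inner sep=1.7pt},font=\small]
\draw[->] (-0.8,2.2)--(12,2.2);
\draw[->] (12,0)--(-0.8,0);
\foreach \x/\l in {0/a,1/b,2/c,3/a,4/b,5/c,6/a,7/b,8/c,9/a,10/b,11/c}
  \node[v,label=above:$\l$] (t\x) at (\x,2.2) {};
\foreach \n/\x/\l in {0/11/0,1/9.8/1,2/8.6/2,3/7.4/3,4/6.2/4,5/5/0,6/3.8/1,7/2.6/2,8/1.4/3,9/0.2/4}
  \node[v,label=below:$g_{\l}$] (b\n) at (\x,0) {};
\foreach \x/\l in {11.6/Y,10.4/X,9.35/X',8/Y',6.8/S,5.6/X'',4.4/Y''}
  \node[above] at (\x,0) {$\l$};
\draw[->,dashed] (t11)--(b2); \draw[->,very thick] (t8)--(b3);
\draw[->,dashed] (t3)--(b7);  \draw[->,very thick] (t0)--(b8);
\node at (2.6,-0.9) {$A$-gate}; \node at (8.6,-0.9) {ordinary $B$-gate};
\end{tikzpicture}
\caption{One level of a machine. Lower levels are on the right. Dashed arrows are relays and thick arrows are latches. The named edges are those of the $B$-gate.}
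\label{fig:level}
\end{figure}

\paragraph{Machines.}
A \emph{machine with $L$ levels} has one $B$-gate and one $A$-gate at each level $i\in\{1,\dots,L\}$. It may also have, at some levels $i<L$, a block called a \emph{payer}. It is the block whose track consists of the following pieces, in this order.
\begin{enumerate}
\item Two vertices $bc$, followed by two \emph{entry units}.
\item For $i=L,\dots,1$: a vertex of type $a$ and the payer of level $i$, if there is one; then the top part of the $A$-gate of level $i$; then the top part of the $B$-gate of level $i$.
\item For $i=1,\dots,L$: the bottom part of the $B$-gate of level $i$, then that of the $A$-gate of level $i$.
\item Two \emph{exit units}. The first vertex of the first one is shielded.
\end{enumerate}
The first two pieces form the \emph{top rail}. The edges $X'',Y''$ of a gate are the edges $Y,X$ of the next gate. For the last gate, they are the $\alpha$- and $\beta$-edges of the first exit unit. The vertex $g_0$ of the first gate is the \emph{anchor}. Instead of a shield it gets a single pendant leaf.

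We finally add two \emph{control relays}. The outer one goes from the vertex $a$ of the second exit unit to the vertex $a$ of the first entry unit. The inner one goes from the vertex $b$ of the first exit unit to the vertex $a$ of the second entry unit.

We use the following machines. In each of them, exactly one $B$-gate is marked.
\begin{itemize}
\item The \emph{payer $P_q$} is the mirror with horizon $q$ of the machine with $q$ levels and no payer in which level $1$ is marked.
\item For each literal $\ell$ of the $x_i$, the \emph{$x$-machine} $M_\ell$ has $T+n$ levels, and level $n+1$ is marked. It has the payer $P_q$ at level $q$ for every clause $C_q$ containing $\ell$.
\item For each literal $\ell$ of the $y_i$, the \emph{$y$-machine} $M_\ell$ is the mirror with horizon $T$ of a machine with $T+n$ levels in which level $n+1$ is marked. That machine has the payer $P_{T+1-q}$ at level $T+1-q$ for every clause $C_q$ containing $\ell$.
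\end{itemize}
The $x$- and $y$-machines are the \emph{literal machines}. Their payers are at levels between $n+2$ and $n+m+1$.

\paragraph{The graph.}
The \emph{root} is the block $bcabc$ in which the first $c$ and the second $b$ are shielded. We write $\beta_0,\gamma_0,\alpha_0$ for its input and $\beta_1,\gamma_1,\alpha_1$ for its output. To obtain $G_F$, we arrange the root and the $4n$ literal machines in a cycle, with one vertex of type $a$ between consecutive blocks. The graph has polynomial size. Every vertex of the track that is neither shielded nor an anchor has a window.

\subsection{Basic properties of $G_F$}

\begin{lemma}\label{lem:class}
The graph $G_F$ is $2$-outerplanar. It has treewidth two, maximum degree three, girth at least five and pathwidth at most nine.
\end{lemma}
\begin{proof}
Each vertex of the track has at most one neighbor off the track, and the gadgets have maximum degree three. A cycle other than the track and the $10$-cycles traverses a rung, so it has length at least five.

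The rungs between the two sides of a machine are nested, so no two rungs cross. Replacing each rung by an edge therefore gives an outerplanar graph. We recover $G_F$ from it by subdividing edges, doubling edges and adding pendant vertices, which keeps the treewidth at two. Draw all gadgets inside the track, with nothing inside the $10$-cycles. Deleting the track leaves all vertices on the outer face.

For the pathwidth, sweep around the track while keeping one vertex of the root in every bag. At a literal machine, keep the end at which the sweep will resume, and move two pointers from its two ends towards its anchor. When the pointer on the top rail reaches a payer, sweep the payer in the same way. At most six vertices are kept at any time. A rung with its shields is swept while its two ends are kept, using four more vertices: $s_8$, the current vertex, and either the next vertex or a shield. So bags have size at most ten.
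\end{proof}

A dominating set is \emph{normal} if it has no token on a leaf or on a vertex $r_1$. We can \emph{normalize} any dominating set by moving the tokens on leaves to their neighbors, and the tokens on each $r_1$ to the tail of its rung. The result is dominating because $r_2$ is shielded.

The \emph{slots} are the sets $\{v'\}$ in the shields, the sets $\{r_2,r_3,r_4\}$, and the sets $\{s_1,s_2,s_3\}$, $\{s_5,s_6,s_7\}$, $\{s_8,s_9,s_{10}\}$. They are disjoint. A normal dominating set has a token in every slot, since the slots of size three are closed neighborhoods. It also has a token on every anchor. A rung is \emph{overloaded} if its vertices $r_i,z,s_i$ carry more tokens than there are slots among them.

\begin{lemma}\label{lem:rung}
Consider a rung, and normal dominating sets in which it is not overloaded.
\begin{enumerate}
\item[(i)] If a relay dominates its head, its tail is occupied. If a latch dominates its head, it is on. If a latch is on, its tail is occupied.
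\item[(ii)] If a slide inside a slot switches a latch on or off, its head is occupied.
\item[(iii)] An idle relay can be made active if its tail is occupied. An idle latch can be made active if its tail and head are occupied.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If the token of a relay is on $r_4$, only the tail can dominate $r_1$. A latch dominates its head only from $s_{10}$. If it is on, then $s_8$ is empty, so $z$ is dominated by $r_4$ and the tail is occupied.

(ii) The slide is between $s_8$ and $s_9$. When the latch is on, $s_7$ is dominated by $s_6$ or $s_7$, so $s_4$ is dominated by $s_3$. Hence $s_1$ is empty in both sets. In the set where the latch is off, only the head can dominate $s_{10}$.

(iii) Slide along $r_2r_3r_4$. For a latch, continue with $s_1s_2s_3$, then $s_5s_6s_7$, then $s_8s_9s_{10}$. The tail dominates $r_1$ and the head dominates $s_{10}$ throughout.
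\end{proof}

\paragraph{Advancing the clock.}
A \emph{state} of a block is a choice of readings and of tokens in its gadgets that dominates all its vertices, except possibly the first and last ones on the track. Suppose two blocks are separated by a vertex of type $a$. Their states fit together if each input reading of the second is at most the corresponding output reading of the first, and $\beta\inn\le\alpha\out+\hf$.

A set of edges \emph{shows time $t$} if its $\beta$- and $B$-edges read $t$, its $\gamma$-edges read $t+\qt$, and its $\alpha$- and $A$-edges read $t+\hf$. A block \emph{performs step $t$} by a sequence of slides through states that takes its input and output from time $t-1$ to time $t$. The sequence must consist of three phases, for $\beta$, $\gamma$ and $\alpha$ in this order. Each phase raises the input edge of its type and later the output edge of its type, and changes no other input or output edge. The block \emph{pays} for the step if the $\gamma$-phase splits into two parts that can be done in either order, one raising $\gamma\inn$ and the other raising $\gamma\out$.

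Reversing step $t$ of a block gives step $H+1-t$ of its mirror with horizon $H$. If the former is paid for, so is the latter.

A \emph{stack} for a machine is an increasing sequence $\sigma=(j_1,\dots,j_t)$ of levels.

\begin{lemma}\label{lem:step}
Consider one of the above machines, before mirroring. For every stack $\sigma=(j_1,\dots,j_t)$ there is a state $R(\sigma)$, computable in polynomial time, with the following properties.
\begin{enumerate}
\item[(i)] The input and output show time $t$. The edges entering and leaving the anchor read $\hf$ and $0$.
\item[(ii)] The gates that are on are those of the levels $j_h$, and the $B$-gate of level $j_h$ has date $h$.
\item[(iii)] The machine can perform step $t$ from $R(j_1,\dots,j_{t-1})$ to $R(\sigma)$. It pays if level $j_t$ is marked, or if $j_t=t$ and there is a payer at level $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first apply the argument below to machines without payers. Reversing the steps for the stack $(1,\dots,q)$ then shows that $P_q$ has an initial state from which it can perform steps $1,\dots,q$, paying for step $q$. We then apply the argument to the other machines.

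In $R(\emptyset)$, the payers are in their initial states, all other edges show time $0$, all other rungs are idle, and every shield has its token. All windows hold. We maintain the following invariant for $R(\sigma)$, taking $j_0=0$. The units before those of level $j_t$, the bottom parts of the levels above $j_t$, and the exit units show time $t$. The payers of levels at least $j_t$ have performed $t$ steps. The control relays and the rungs of the gates above level $j_t$ are idle.

We describe step $t$, with $j=j_t$. A \emph{wave} raises the edges of one type one after another along the track. When it meets a payer, the payer performs the corresponding phase. This is possible because the payers we meet have level at least $j\ge t$. A wave preserves the windows it runs along. It also keeps the numbers of tokens non-negative, provided the wave of the preceding type has already passed; on the bottom parts this is read off from~\eqref{eq:order}.

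\emph{The $\beta$-phase.} Run a $\beta$-wave from the input through the units of the $B$-gate of level $j$. There are three cases.
\begin{enumerate}
\item[(1)] The gate is marked. Its two tails are now occupied.
\item[(2)] The gate is ordinary, $j=t$, and there is a payer at level $t$. Perform the part of its $\gamma$-phase that raises its output, and continue this $\gamma$-wave through the units of the gate.
\item[(3)] Otherwise, activate the outer control relay, whose tail is occupied. Its head no longer needs its window, so we can run a $\gamma$-wave from the first entry unit through the units of the gate.
\end{enumerate}
In cases (2) and (3) the two tails are now occupied as well. The vertex $g_3$ of the gate is occupied, since $Y'=t-\hf$ and $S=t-1$. Activate both rungs of the gate. Raise $S$, then $X''$, then all later $B$-edges, the last of which is the $\beta$-edge of the first exit unit. In case (3), the tail of the inner control relay is now occupied. We then activate this relay, lower the $\gamma$-edge of the first entry unit, and make the outer control relay idle. In all cases, finish by raising $\beta\out$.

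\emph{The $\gamma$-phase.} In case (3), raise $\gamma\inn$ and the $\gamma$-edge of the first entry unit, and make the inner control relay idle. Then raise the $\gamma$-edges of the two exit units, which is allowed because the first exit vertex is shielded.

In cases (1) and (2) there are two independent parts. One raises the $\gamma$-edges of the exit units. The other is a $\gamma$-wave from the input. In case (1) it stops just before the units of the $B$-gate. In case (2) it stops at the payer, which completes its $\gamma$-phase. So the machine pays.

\emph{The $\alpha$-phase.} Run an $\alpha$-wave from the input up to the $\alpha$-edge of the inner unit of the $A$-gate of level $j$. Both tails of this gate are now occupied. So is its vertex $g_3$, since $Y'=t$ and $S=t-\hf$. Activate both rungs. Raise $S$, $X''$, all later $A$-edges, and the remaining $\alpha$-edges up to $\alpha\out$.

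Once the rungs of a gate are active, no edge incident with their tails is raised again, in this step or a later one. So these tails stay occupied. The resulting state satisfies (i), (ii) and the invariant.
\end{proof}

An assignment $\mu$ defines a stack of length $T$ for each literal $\ell$. If $\ell$ is true, the stack is $(1,\dots,T)$. If $\ell$ is the false literal of the $i$-th variable, then $j_h=h$ for $h<i$, and $j_h=h+n+1-i$ for $h\geq i$.

Let $D_F(\nu)$ be the dominating set in which the root shows time $0$, every $x$-machine is in state $R(\emptyset)$, and every $y$-machine is in the state of its stack for $\nu$. All these blocks show time $0$ at both ends, so the readings are consistent around the track. The size of $D_F(\nu)$ is therefore
\[ k=(\text{total weight of the track})+(\text{number of slots}). \]
The instance of DSR is $(G_F,D_F(\nu\src),D_F(\nu\tgt))$.

\paragraph{Counting tokens.}
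We now show that $k$ tokens leave no room for unintended placements. Fix a normal dominating set. A gate \emph{cheats} if both its rungs are overloaded. For a block $M$, let $\kappa(M)$ be the number of its cheating gates, including those of its payers.

Let $\Gamma_1,\dots,\Gamma_{2L}$ be the gates of a machine, in the order of their bottom parts. Let $A_i$ and $B_i$ be the $A$-edge and the $B$-edge among the edges $X'',Y''$ of $\Gamma_i$, and let $U_i$ be its outer unit. Define the integer
\[ \delta_i=\max\{A_i-\alpha(U_i),\;B_i-\beta(U_i)\}. \]
For $i=0$, let $A_0=\alpha(U_0)$ be the edge entering the anchor, and $B_0=\beta(U_0)$ the edge leaving it. Thus $\delta_0=0$.

\begin{lemma}\label{lem:count}
Every machine $M$, mirrored or not, satisfies $\alpha\out\le\alpha\inn+\kappa(M)$ and $\beta\out\le\beta\inn+\kappa(M)$. If $\kappa(M)=0$, then $0=\delta_0\ge\delta_1\ge\dots\ge\delta_{2L}$, and both $\alpha\out-\alpha\inn$ and $\beta\out-\beta\inn$ are at most $\delta_{2L}$.
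\end{lemma}
\begin{proof}
Mirroring exchanges $\alpha\out-\alpha\inn$ and $\beta\out-\beta\inn$, so we may assume that $M$ is not mirrored. By induction, the lemma holds for its payers. The vertices of types $b$ and $c$ are neither heads nor shielded, so their windows hold. Hence the $\alpha$- and $\beta$-readings do not increase along the top rail, except by at most $\kappa(P)$ across a payer $P$.

Fix $i\ge1$. Let $\delta'=\delta_{i-1}+\kappa(P)$ if a payer $P$ lies between the top parts of $\Gamma_i$ and $\Gamma_{i-1}$, and $\delta'=\delta_{i-1}$ otherwise. Both units $U$ of $\Gamma_i$ satisfy
\begin{equation}\label{eq:prev}
A_{i-1}\le\alpha^+(U)+\delta'\le\alpha(U)+\delta',\qquad B_{i-1}\le\beta(U)+\delta'.
\end{equation}
We claim that $\delta_i\le\delta'+1$, and that $\delta_i\le\delta'$ unless $\Gamma_i$ cheats.

The edges $X,Y$ of $\Gamma_i$ are $A_{i-1},B_{i-1}$ in some order. The windows of $g_1$ and $g_4$ give $Y''\le Y'\le Y$. If $X''\le X$, we are done by~\eqref{eq:prev}. Otherwise, by~\eqref{eq:order} and~\eqref{eq:win}, the windows of $g_2$ and $g_3$ both fail, so both rungs dominate their heads. Also~\eqref{eq:order} gives $X''\le X+1$ and $X''\le Y'+\hf\le Y+\hf$. The first bound gives $\delta_i\le\delta'+1$.

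If $\Gamma_i$ does not cheat, then by Lemma~\ref{lem:rung} the tail in one of its units $U$ is occupied. For an $A$-gate this gives $\beta(U)\le\alpha(U)-\hf$, so $X''\le B_{i-1}+\hf\le\alpha(U)+\delta'$. For a $B$-gate it gives $\alpha^+(U)\le\beta(U)-\hf$, so $X''\le A_{i-1}+\hf\le\beta(U)+\delta'$. In both cases $\delta_i\le\delta'$, which proves the claim.

Summing over $i$ gives $\delta_{2L}\le\kappa(M)$. Finally, $\alpha\out\le A_{2L}\le\alpha(U_{2L})+\delta_{2L}\le\alpha\inn+\delta_{2L}$, and similarly for $\beta$.
\end{proof}

\begin{lemma}\label{lem:min}
The minimum dominating sets of $G_F$ have size $k$. A normal one has exactly one token in each slot, and all its other tokens are on the track. Moreover, it satisfies $\delta_i=0$ for every gate $\Gamma_i$ of a literal machine.
\end{lemma}
\begin{proof}
Let $D$ be a normal dominating set with $|D|\le k$. Let $E\geq0$ be the number of tokens off the track minus the number of slots. Let $\Delta$ be the total weight minus the number of tokens on the track. Then $\Delta\ge E$. The number $\kappa$ of cheating gates in $G_F$ is at most $E/2$.

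Compute the readings along the track, starting with an integer value at $\beta_1$. By Lemma~\ref{lem:count}, we come back to the root with $\alpha_0\le\alpha_1+\kappa$ and $\beta_0\le\beta_1+\kappa$. If we continue, the output of the root reads $\beta_1+\Delta$, $\gamma_1+\Delta$, $\alpha_1+\Delta$. Using the window of the middle vertex of the root, we get
\begin{equation}\label{eq:root}
\beta_1+\Delta\le\alpha_0+\hf,\qquad \alpha_1+\Delta\le\gamma_1+\Delta+\qt\le\gamma_0+\qt\le\beta_0+\hf.
\end{equation}
Adding these inequalities gives $2\Delta\le2\kappa+1$. So $E\le\Delta\le\kappa\le E/2$, and hence $E=\Delta=0$. This proves the first two statements.

If $\delta_i\le-1$ in some literal machine, Lemma~\ref{lem:count} gives $\alpha_0\le\alpha_1-1$ and $\beta_0\le\beta_1-1$. This contradicts~\eqref{eq:root}.
\end{proof}

\subsection{Safeness of the reduction}

\begin{lemma}\label{lem:dir1}
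If $(F,\nu\src,\nu\tgt)$ is a yes-instance of SATR, then $D_F(\nu\src)$ can be reconfigured into $D_F(\nu\tgt)$ by slides.
\end{lemma}
\begin{proof}
Suppose that $\Psi(\mu,\nu)$ holds. Starting from $D_F(\nu)$, we perform steps $1,\dots,T$. The $x$-machines build their stacks for $\mu$, and the $y$-machines undo their stacks for $\nu$.

By Lemma~\ref{lem:step}, some machine pays for each step. Step $i\le n$ is paid for by the false literal of $x_i$, and step $n+1$ by any true literal of the $x_i$. The last $n+1$ steps are symmetric. Any other step $q$ is paid for by a true literal of $C_q$.

To perform a step in the whole graph, first run a $\beta$-wave from $\beta_1$ around the track to $\beta_0$. Next, run a $\gamma$-wave from the output of a paying machine around the track to its input. Finally, run an $\alpha$-wave from $\alpha_1$ to $\alpha_0$. The first and last waves can start because of the two shields of the root.

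The dominating set reached at time $T$ depends only on $\mu$. Now let $\nu,\nu'$ be consecutive assignments in a solution of SATR. Both $\Psi(\nu,\nu)$ and $\Psi(\nu,\nu')$ hold, so $D_F(\nu)$ and $D_F(\nu')$ can be reconfigured into the same set.
\end{proof}

\begin{lemma}\label{lem:dir2}
If $D_F(\nu\src)$ can be reconfigured into $D_F(\nu\tgt)$ by slides, then $(F,\nu\src,\nu\tgt)$ is a yes-instance of SATR.
\end{lemma}
\begin{proof}
Normalize every set of the sequence. A slide then becomes a slide, a trivial move, or a move between a tail and a vertex $r_2$. By Lemma~\ref{lem:min}, every remaining move is a slide along the track or inside a slot. No rung is overloaded, and no vertex carries two tokens.

Start from the readings of $D_F(\nu\src)$ and update them at each slide. No token enters or leaves an anchor, so the edges around every anchor read $\hf$ and $0$ throughout. In particular, we end with the readings of $D_F(\nu\tgt)$. By Lemma~\ref{lem:count}, the $\alpha$- and $\beta$-readings do not increase along a top rail, nor from the output of the root to its input.

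Define the \emph{clock} $\tau=\gamma_1-\qt$. It equals $0$ at both ends of the sequence. Every $x$-machine has $\beta\out\ge\beta_0\ge\gamma_0-\qt\ge\tau$. Every $y$-machine has $\alpha\inn\le\alpha_1\le\tau+\hf$, which means $\beta\out\ge T-\tau$ in its own readings.

Consider a $B$-gate that is on, with date $d$ and outer unit $U$. The tail in $U$ is occupied. With~\eqref{eq:prev} and $\delta'\le0$, this gives
\begin{equation}\label{eq:date}
\beta(U)\ge d,\qquad Y'\le Y\le\alpha^+(U)\le d-\hf.
\end{equation}
Say that a $B$-gate \emph{jumps to $h$} if $X<h\le X''$. The $B$-reading starts at $0$ after the anchor, and it does not increase across an $A$-gate. So some gate jumps to $h$ whenever $1\le h\le\beta\out$. As in the proof of Lemma~\ref{lem:count}, such a gate is on and has $X=h-1$ and $X''=h$. By~\eqref{eq:order} and~\eqref{eq:date}, its date is at least $h$.

In a literal machine, let $J(h)$ be the highest level whose $B$-gate is on and has date $h$.

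\begin{claim}\label{cl:stack}
In a literal machine, $J(h)$ exists for $1\le h\le\beta\out$, and it is strictly increasing in $h$. It is not changed by a slide before and after which $\beta\out\ge h$.
\end{claim}
\begin{proofclaim}
We first show that a gate that jumps to $h$ has date $d=h$. By Lemma~\ref{lem:min}, either $\beta(U)=X''=h$, or $\alpha(U)=Y''\le Y'\le X+\hf=h-\hf$. In both cases $d\le\beta(U)\le h$. So $J(h)$ exists.

Take two $B$-gates that are on, with outer units $U,U'$ and dates $d,d'$, the second at a higher level. By~\eqref{eq:date}, we have $d\le\beta(U)\le\alpha(U)+\hf\le\alpha^+(U')+\hf\le d'$. Hence $J$ is strictly increasing.

While a latch is on, its tail carries exactly one token, so its date does not change. It remains to consider a slide that switches a $B$-gate of date $h$ on or off. By Lemma~\ref{lem:rung}, its vertex $g_3$ is occupied, so $X''\le S\le Y'-\hf\le h-1$. Since $\beta\out\ge h$, a gate of a higher level jumps to $h$. That gate is on with date $h$ both before and after the slide, so $J(h)$ is unchanged.
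\end{proofclaim}

Say that a block \emph{carries} the integer $t$ if $\gamma\inn<t<\gamma\out$. This is equivalent to its mirror with horizon $H$ carrying $H+1-t$.

\begin{claim}\label{cl:carry}
The payer $P_q$ can carry only $q$. If a literal machine carries $t$ in its own readings, then $1\le t\le\beta\out$, and either $J(t)=n+1$, or $J(t)=t$ and there is a payer at level $t$.
\end{claim}
\begin{proofclaim}
Let $M$ be any machine that carries $t$ in its own readings. Then $\hf\le\alpha\inn\le\gamma\inn+\qt\le t-\hf$, so $t\geq1$. Both exit units have $\gamma\ge t+\qt$, and hence $\beta\ge t$. If the tail of a control relay were occupied, the first exit unit would have $\alpha\ge t+\hf$. But this edge is $A_{2L}$, and $A_{2L}\le\alpha\inn\le t-\hf$. So the control relays do not dominate their heads, and the $\gamma$-readings do not increase along the top rail, except across payers.

An ordinary $B$-gate that is on with date at least $t$ has $\gamma(U)>t$. Therefore, if there is such a gate at level $j$, some payer of level at least $j$ carries $t$.

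Suppose that $M$ is the machine whose mirror is $P_q$. It has no payer, so a gate that jumps to $t$ is marked. This gate is at level $1$, where $X=0$. Thus $t=1$, and $P_q$ carries $q$.

Now let $M$ be a literal machine. If level $J(t)$ is marked, then $J(t)=n+1$. Otherwise a payer $P_q$ with $q\ge J(t)$ carries $t$, so $q=t$. Since $J(t)\ge t$ by Claim~\ref{cl:stack}, we get $J(t)=t$.
\end{proofclaim}

We say that a slide \emph{crosses} $t$ if it changes the clock between $t-1$ and $t$. Such a slide changes only $\gamma_1$. The windows on both sides of $\gamma_1$ show that $\gamma_0>t$, and that the first machine after the root has $\gamma\inn<t$. The $\gamma$-readings do not increase between consecutive blocks. So whenever $t$ is crossed, some literal machine carries $t$.

When $\tau\ge n$, let $\mathcal X$ be the set of literals whose $x$-machine has $J(n)=n$. When $\tau\le T-n$, define $\mathcal Y$ in the same way with the $y$-machines. By Claim~\ref{cl:stack}, $\mathcal X$ is constant as long as $\tau\ge n$, and $\mathcal Y$ is constant as long as $\tau\le T-n$. By Lemma~\ref{lem:step}(ii), $\mathcal Y$ is the set of true literals of $\nu\src$ at the beginning, and of $\nu\tgt$ at the end.

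\begin{claim}\label{cl:assign}
Whenever they are defined, $\mathcal X$ and $\mathcal Y$ have size at most $n$. Whenever the index $q$ of a clause is crossed, $C_q$ contains a literal of $\mathcal X\cup\mathcal Y$.
\end{claim}
\begin{proofclaim}
Suppose that $h\in\{1,\dots,n\}$ is crossed. A $y$-machine cannot carry $h$. Indeed, in its own readings it would carry $T+1-h>n+m+1$, which contradicts Claim~\ref{cl:carry} because $J(t)\ge t$. So an $x$-machine carries $h$, and it has $J(h)=n+1$. By Claim~\ref{cl:stack}, this remains true as long as $\tau\ge h$.

Hence, when $\tau\ge n$, for each $h\le n$ some $x$-machine has $J(h)=n+1$. These $n$ machines are distinct and have $J(n)>n$, since $J$ is strictly increasing. There are $2n$ $x$-machines, so $|\mathcal X|\le n$. The argument for $\mathcal Y$ is symmetric. The $n$ required $y$-machines exist at the beginning by the definition of $D_F(\nu\src)$.

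Now suppose that $q$ is crossed and that the $x$-machine $M_\ell$ carries it. Since $J(q)\ge q>n+1$, Claim~\ref{cl:carry} shows that $\ell\in C_q$ and $J(q)=q$. The latter forces $J(n)=n$, so $\ell\in\mathcal X$. The case of a $y$-machine is symmetric.
\end{proofclaim}

Suppose that the indices of all clauses are crossed with the same pair $(\mathcal X,\mathcal Y)$. The clauses $x_i\vee\overline{x_i}$ and $y_i\vee\overline{y_i}$, together with the bounds on the sizes, show that $\mathcal X$ and $\mathcal Y$ each contain exactly one literal of every variable. They are therefore assignments, and $\Psi(\mathcal X,\mathcal Y)$ holds.

Finally, consider a maximal part of the sequence in which $\tau\ge n$. It begins and ends with $\tau=n$, and $\mathcal X$ is constant in it. Let $\mathcal Y$ and $\mathcal Y'$ be the values of the second set at its beginning and at its end. If the clock never exceeds $T-n$ in this part, then $\mathcal Y'=\mathcal Y$. Otherwise, all clause indices are crossed with $(\mathcal X,\mathcal Y)$ before the clock first exceeds $T-n$, and with $(\mathcal X,\mathcal Y')$ after it last does. So $\mathcal Y,\mathcal X,\mathcal Y'$ satisfy $F$, and each differs from the next in at most one variable. The second set does not change outside these parts. Concatenating them gives a solution of SATR from $\nu\src$ to $\nu\tgt$.
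\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A reconfiguration sequence can be guessed one set at a time, so all three problems are in PSPACE. The instance $(G_F,D_F(\nu\src),D_F(\nu\tgt))$ is computable in polynomial time. By Lemmas~\ref{lem:dir1} and~\ref{lem:dir2}, under TS it is equivalent to the instance of SATR. The graph has the required properties by Lemma~\ref{lem:class}, and both dominating sets are minimum by Lemma~\ref{lem:min}. By Lemma~\ref{lem:rules}, the same instance proves hardness under TJ, and under TAR with threshold $k+1$.
\end{proof}

\end{document}
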